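\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}

\newcommand{\Sympl}{\mathcal{S}ympl}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cohom}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\stackL}{\mathcal{L}}
\newcommand{\stackU}{\mathcal{U}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_m}
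\newcommand{\Proj}{\mathrm{P}}
\newcommand{\Gbar}{\overline{G}}

\begin{document}

\title[Rationality of moduli of symplectic bundles]{A short proof of
rationality for moduli stacks of symplectic bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14D23, 14E08}

\keywords{Symplectic bundle, moduli stack, rationality, Pfaffian}


\begin{abstract}
Let $L$ be a line bundle of odd degree on a smooth projective curve of genus
$g \geq 2$, and let $n$ be odd. Biswas and Hoffmann showed that the moduli
stack of $L$-valued symplectic bundles of rank $2n$ is birational to
$\BGm \times \Aa^s$, under a hypothesis which is automatic over algebraically
closed fields. We give a short proof of their theorem, over an arbitrary field
and without induction on the rank. A general symplectic bundle is described by
an alternating matrix together with a line in its radical along the Pfaffian
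divisor, and the matrix is then brought into a normal form.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a smooth, projective, geometrically irreducible curve $C$
over $k$, of genus $g \geq 2$. The rationality problem for moduli of vector
bundles with fixed determinant on $C$ goes back to Tyurin \cite{Ty} and
Newstead \cite{Ne}. For $k$ algebraically closed, King and Schofield solved it
in the case of coprime rank and degree \cite{KS}.

Biswas and Hoffmann obtained an analogue for the stack $\Sympl_{2n,L}$ of rank
$2n$ bundles with a symplectic form that takes values in a given line bundle
$L$. According to \cite[Theorem 5.2]{BH}, this stack is birational to
$\BGm \times \Aa^s$ whenever $n$ is odd and there are a line bundle $I$ on $C$
and a point $P \in C(k)$ with
\begin{equation} \label{BHhyp}
  \deg(L) + 2\deg(I) = 2g-1 \qquad\text{and}\qquad
  L \otimes I^{\otimes 2} \not\cong \omega_C(P).
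\end{equation}
Their proof first establishes, by induction on $n$, the rationality of several
stacks of extensions and of subbundles, using results of \cite{Ho} on vector
bundles over gerbes. It then relates $\Sympl_{2n,L}$ to one of these stacks
through two Hecke modifications at $P$; an infinitesimal deformation shows that
the open substacks involved are not empty. The same inductive framework is used
in the recent work \cite{DP} on $\Aa^1$-connectedness. We know of no other
proof of the rationality.

Here we prove this result directly, as Theorem \ref{main}. In place of the
second condition in \eqref{BHhyp}, we only need some nontrivial line bundle
$\xi$ of degree $0$ on $C$.

The idea is to use the sections of $E$ and of $E \otimes \xi^{-1}$ together. If
$\deg(L) = 2g-1$ and the symplectic bundle $E$ is general, then both spaces of
sections have dimension $n$, and they span a subsheaf
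\begin{equation*}
  \OO^n \oplus \xi^{\oplus n} \subseteq E
\end{equation*}
of full rank. On this subsheaf the symplectic form is an alternating matrix $a$,
which is a general point of a vector space. To recover $E$ from $a$, one chooses
a line in the radical of $a$ along the divisor of its Pfaffian, and these
choices form a rational variety. It remains to divide by the changes of basis.
For odd $n$, a companion matrix normal form does this.

Recovering a bundle from the subsheaf spanned by its sections is Tyurin's
method of matrix divisors \cite{Ty}, and evaluation maps from an auxiliary
bundle are also the main tool in \cite{KS}. From \cite{BH} we take the
normalisation $\deg(L) = 2g-1$, and the idea that an alternating form on the
odd-dimensional space $\cohom^0(E)$ singles out a line in it. No result of
\cite{BH}, \cite{Ho} or \cite{KS} is used.

\section{The stack of symplectic bundles} \label{bundles}

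We often write tensor products with line bundles as products, and we omit
pullbacks from $C$ to $C \times T$ from the notation. A \emph{subbundle} is
locally a direct summand, and $\Proj V$ is the bundle of lines in a vector
bundle $V$. A bilinear form $b$ is \emph{alternating} if $b(x,x) = 0$ for all
local sections $x$, and \emph{symplectic} if it is moreover nondegenerate at
every point.

Let $L$ be a line bundle on $C$, and let $n \geq 1$. An object of the stack
$\Sympl_{2n,L}$ over a $k$-scheme $T$ is a vector bundle $E$ of rank $2n$ on
$C \times T$ with a symplectic form
\begin{equation*}
  b: E \otimes E \longto \stackL,
\end{equation*}
where the line bundle $\stackL$ is isomorphic to $L$ locally on $T$. A morphism
is a pair of isomorphisms $E \to E'$ and $\stackL \to \stackL'$ compatible with
the forms. The Pfaffian of $b$ identifies $\det(E)$ with $\stackL^{\otimes n}$.

Each unit $t$ on $T$ gives a \emph{scalar automorphism}, which acts as $t$ on
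$E$ and as $t^2$ on $\stackL$. We say that $\Sympl_{2n,L}$ is \emph{rational as
a $\Gm$-stack} if it is irreducible and has an open substack isomorphic to
$\BGm \times Y$ for a $k$-rational variety $Y$, with $\Gm$ corresponding to the
scalar automorphisms. In that case it is birational to
$\BGm \times \Aa^{\dim Y}$.

The torsors under a smooth affine group scheme over $C$ form a smooth algebraic
stack, locally of finite type over $k$ \cite[Proposition 1]{He}. For the
isometry group of the hyperbolic form on $\OO^n \oplus L^{\oplus n}$, this is
the stack of pairs $(E,b)$ with $\stackL = L$. Its quotient by the rescalings of
$b$ is $\Sympl_{2n,L}$, which is therefore also smooth and locally of finite
type. The next fact is well known too, cf.\ \cite[Theorem 2]{He}; we include the
usual regluing argument.

\begin{lemma} \label{irreducible}
  The stack $\Sympl_{2n,L}$ is irreducible.
\end{lemma}
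\begin{proof}
  By smoothness, it suffices to connect any two symplectic bundles $E$ and $E'$
  when $k$ is algebraically closed. Identify their generic fibres with one
  symplectic space $V$ over $k(C)$. Then almost all stalks of $E$ and $E'$
  agree. Changing one stalk at a time, we may assume that they differ only at
  one point $p$. Trivialise $L$ near $p$. Both stalks at $p$ have symplectic
  bases, so some $\gamma \in \Sp(V)$ maps the first onto the second.

  The symplectic group over a field is generated by transvections
  \cite[Theorem 3.25]{Ar}, so $\gamma$ is a product of maps
  $x \mapsto x + f_i\, b(x,v_i) v_i$ with $f_i \in k(C)$ and $v_i \in V$.
  Replacing each $f_i$ by $t f_i$ gives a symplectic automorphism $\gamma(t)$ of
  $E$ over $(U \setminus \{p\}) \times \Aa^1$, for a small neighbourhood $U$ of
  $p$. Use it to glue $E|_{U \times \Aa^1}$ to
  $E|_{(C \setminus \{p\}) \times \Aa^1}$. The resulting family has fibre $E$
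  at $t=0$ and fibre $E'$ at $t=1$.
\end{proof}

\section{Reduction to alternating matrices} \label{reduction}

From here up to and including Lemma \ref{normalform}, we assume
$\deg(L) = 2g-1$, and we fix a line bundle $\xi \not\cong \OO$ of degree $0$ on
$C$. Put
\begin{equation*}
  F := \OO^n \oplus \xi^{\oplus n}, \qquad W := \Hom(\Lambda^2 F, L), \qquad
  N := L\xi^{-1}, \qquad d := n(2g-1).
\end{equation*}
We regard the space $W$ of alternating forms on $F$ as an affine space over $k$.
The Pfaffian $\Pf(a)$ of a form $a \in W$ is a section of the line bundle
$N^{\otimes n}$ of degree $d$. Let $W^\circ \subseteq W$ be the open locus where
$\Pf(a) \neq 0$ and $a$ has rank $\geq 2n-2$ at every point of $C$.

\begin{defn}
  A homomorphism between two vector bundles of the same rank on a curve is
  \emph{cyclic} if it is generically an isomorphism and has corank $\leq 1$ at
  every point.
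\end{defn}

This condition depends only on the cokernel, and it is open in families. For a
$k$-scheme $T$, let $X(T)$ be the set of isomorphism classes of triples
\begin{equation*}
  (E, \quad b: E \otimes E \longto L, \quad \phi: F \longto E)
\end{equation*}
on $C \times T$, with $b$ symplectic and $\phi$ cyclic on each fibre over $T$.
Such a triple has no nontrivial automorphisms, since $\phi$ is invertible off a
Cartier divisor. A symplectic form in dimension $2n$ has rank $2n-2$ on every
hyperplane, so we get a morphism
\begin{equation*}
  \pi: X \longto W^\circ, \qquad (E,b,\phi) \longmapsto \phi^* b.
\end{equation*}

For $a \in W^\circ(T)$, the zero scheme $D \subseteq C \times T$ of $\Pf(a)$ is
a Cartier divisor, finite and locally free of degree $d$ over $T$. Its fibres
need not be reduced. Let $R \subseteq F|_D$ be the radical of the restricted
form $a|_D$.

\begin{lemma} \label{local}
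  The radical $R$ is a subbundle of rank $2$. The assignment
  $(E,b,\phi) \mapsto \ker(\phi|_D)$ is a bijection, compatible with base
  change, between
  \begin{itemize}
   \item the triples $(E,b,\phi) \in X(T)$ with $\phi^* b = a$, and
   \item the line subbundles $\ell \subseteq R$.
  \end{itemize}
\end{lemma}
\begin{proof}
  For such a triple, $\det(\phi)$ has divisor $D$, because
  $\Pf(a) = \det(\phi) \Pf(b)$. So we may regard $E$ as a sheaf between $F$ and
  $F(D)$, with $b$ the unique extension of $a$. The claims are now local near a
  point of $D$. Trivialise $L$ there. By the condition on the rank of $a$, we
  can write
  \begin{equation*}
    F = F' \perp \langle x, y \rangle
  \end{equation*}
  with $a$ symplectic on $F'$. Then $f := a(x,y)$ is an equation of $D$, and $R$
  has the basis $x|_D$, $y|_D$.

  Given $\ell$, let $E_\ell \subseteq F(D)$ be the inverse image of
  $\ell(D) \subseteq F(D)|_D$. Choose the basis $x,y$ such that $x|_D$ generates
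  $\ell$. Then
  \begin{equation} \label{lattice}
    E_\ell = F' \perp \langle x/f, y \rangle.
  \end{equation}
  Thus $a$ extends to a symplectic form on $E_\ell$, and the inclusion
  $F \to E_\ell$ is cyclic, with kernel $\ell$ over $D$.

  Conversely, let $(E,b,\phi)$ be given. Then $E = F' \perp E''$, where $E''$
  has rank $2$ and contains $x$ and $y$. As $\phi$ has corank $\leq 1$, one of
  these two sections, say $y$, belongs to a local basis $z,y$ of $E''$. We may
  assume $b(z,y) = 1$, so that $x = fz + hy$ for some function $h$. After
  replacing $x$ by $x - hy$, the bundle $E$ has the form \eqref{lattice}. Hence
  $\ell := \ker(\phi|_D)$ is a line subbundle of $R$, and $E = E_\ell$. The
  description \eqref{lattice} is preserved by base change.
\end{proof}

\begin{cor} \label{fibres}
  The functor $X$ is a scheme, smooth over $W^\circ$. If $\Sigma \subseteq W$ is
  an integral locally closed subscheme which meets $W^\circ$, then
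  $\pi^{-1}(\Sigma)$ is integral and birational to $\Sigma \times \Aa^d$.
\end{cor}
\begin{proof}
  Apply Lemma \ref{local} to the universal form over $W^\circ$. It identifies
  $X$ with the Weil restriction of $\Proj R$ along $D \to W^\circ$. Weil
  restriction along a finite locally free morphism exists for quasi-projective
  schemes, and it preserves smoothness and open immersions
  \cite[Section 7.6]{BLR}. This proves the first claim.

  It follows that $\pi^{-1}(\Sigma)$ is reduced, and that its generic fibre over
  $\Sigma$ is dense in it. Over $K := k(\Sigma)$, we have $D = \Spec(\Gamma)$
  for a $K$-algebra $\Gamma$ of dimension $d$, so $R \cong \Gamma^2$. The
  generic fibre is therefore the scheme of line subbundles of $\Gamma^2$. It is
  irreducible, being the image of the open set of unimodular vectors in
  $\Gamma^2 \cong \Aa^{2d}_K$. The lines spanned by the vectors $(1,h)$ form an
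  open subscheme $\Gamma \cong \Aa^d_K$ of it.
\end{proof}

The group $G := \GL_n \times \GL_n \times \Gm$ acts from the right on $X$ and on
$W$, by
\begin{align*}
  (E,b,\phi) \cdot (u,v,\lambda)
    &:= (E,\ \lambda^{-1} b,\ \phi \circ (u \oplus v)),\\
  a \cdot (u,v,\lambda) &:= \lambda^{-1} (u \oplus v)^* a,
\end{align*}
and $\pi$ is equivariant. The central subgroup $Z := \{(t,t,t^2)\} \cong \Gm$
acts trivially on both; we put $\Gbar := G/Z$. Let $X^\circ \subseteq X$ be the
invariant open subscheme where
\begin{equation} \label{nonspecial}
  \cohom^1(E) = \cohom^1(E\xi^{-1}) = 0.
\end{equation}

\begin{prop} \label{quotient}
  The quotient stack $[X^\circ/G]$ is isomorphic to an open substack of
  $\Sympl_{2n,L}$, with $Z$ corresponding to the scalar automorphisms.
\end{prop}
\begin{proof}
  Since $\deg(E) = n(2g-1)$, we have $\chi(E) = \chi(E\xi^{-1}) = n$. So on the
  open substack given by \eqref{nonspecial}, the spaces $\cohom^0(E)$ and
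  $\cohom^0(E\xi^{-1})$ form two vector bundles of rank $n$, by cohomology and
  base change. Let $\stackU$ be the smaller open substack where the evaluation
  map
  \begin{equation*}
    \big(\cohom^0(E) \otimes \OO\big) \oplus
    \big(\cohom^0(E\xi^{-1}) \otimes \xi\big) \longto E
  \end{equation*}
  is cyclic. The choices of a basis for each of the two vector bundles, and of
  an isomorphism $L \to \stackL$, form a $G$-torsor over $\stackU$. The scalar
  automorphism $t$ changes these choices by $(t,t,t^2)$.

  The points of this torsor are exactly the triples $(E,b,\phi)$ in $X^\circ$
  for which the components of $\phi$ form bases of $\cohom^0(E)$ and
  $\cohom^0(E\xi^{-1})$. But this holds for every triple in $X^\circ$: on each
  fibre, $\phi$ is injective as a map of sheaves, so its components are linearly
  independent. Hence the torsor is $X^\circ$, and
  $\stackU \cong [X^\circ/G]$.
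\end{proof}

\section{An auxiliary existence result}

We still have to exhibit one point of $X^\circ$. The construction uses that
symmetric extension classes give symplectic bundles. This is the easy half of
\cite[Criterion 2]{Hi}, attributed there to Ramanan; we verify it below in all
characteristics.

\begin{prop} \label{nonempty}
  The scheme $X^\circ$ is not empty.
\end{prop}
\begin{proof}
  We may assume that $k$ is algebraically closed; $\xi$ stays nontrivial since
  $\cohom^0(\xi) = 0$. Choose general effective divisors
  $\Delta_1, \ldots, \Delta_n$ of degree $g$. The line bundles
  $Q_i := \OO(\Delta_i)$ then form a general point of $\Pic^g(C)^n$. With
  $Q_i' := L Q_i^{-1}$, they have the following properties:
  \begin{itemize}
   \item[(i)] $\cohom^1(Q_i) = \cohom^1(Q_i\xi^{-1}) = 0$, and all cohomology of
     $Q_i'$ and $Q_i'\xi^{-1}$ vanishes.
   \item[(ii)] $N Q_{i+1} Q_i^{-1}$ has no base point, for $1 \leq i < n$.
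   \item[(iii)] There is a surjection $\OO \oplus \xi \to Q_i$.
  \end{itemize}
  Indeed, (i) concerns general line bundles of degrees $g$ and $g-1$. For (ii),
  a line bundle of degree $2g-1$ with a base point $p$ is isomorphic to
  $\omega_C(p)$, and such bundles are not general because $g \geq 2$. For (iii),
  we have $\dim \cohom^1(\xi^{-1}) = g-1$, so twisting $\xi^{-1}$ by $g-1$
  general points kills all its cohomology. Hence a nonzero section of
  $\xi^{-1}(\Delta_i)$ vanishes at no point of $\Delta_i$. Together with the
  canonical section of $\OO(\Delta_i)$, it gives the surjection.

  Let $M_i \cong \xi Q_i^{-1}$ be the kernel in (iii), and let $M$, $Q$, $Q'$ be
  the direct sums of the $M_i$, $Q_i$, $Q_i'$. A homomorphism $c: M \to Q'$ is
  an $n \times n$ matrix with entries
  \begin{equation*}
    c_{ij} \in \Hom(M_j, Q_i') = \cohom^0(N Q_j Q_i^{-1}).
  \end{equation*}
  It defines a pushout diagram
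  \begin{equation*} \xymatrix{
    0 \ar[r] & M \ar[r] \ar[d]^c & F \ar[r] \ar[d]^{\phi}
             & Q \ar[r] \ar@{=}[d] & 0\\
    0 \ar[r] & Q' \ar[r] & E \ar[r] & Q \ar[r] & 0.
  } \end{equation*}
  Here $E$ satisfies \eqref{nonspecial} by (i), and
  $\coker(\phi) \cong \coker(c)$. So it suffices to find a cyclic $c$ for which
  $E$ carries a symplectic form.

  The class of the lower extension has the components $\delta(c_{ij})$, where
  \begin{equation*}
    \delta: \Hom(M_j, Q_i') \longto \Ext^1(Q_j, Q_i')
      = \cohom^1(L Q_i^{-1} Q_j^{-1})
  \end{equation*}
  is the connecting map of $0 \to M_j \to \OO \oplus \xi \to Q_j \to 0$. This
  map is bijective by (i), and its target is symmetric in $i$ and $j$. We can
  therefore prescribe the $c_{ij}$ with $i \leq j$ arbitrarily, and define the
  other entries by $\delta(c_{ji}) = \delta(c_{ij})$. Represent both of these
  classes by the same \v{C}ech cocycle. Then $E$ is glued from local copies of
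  $Q' \oplus Q$ by maps $(\alpha, q) \mapsto (\alpha + \sigma(q), q)$ in which
  $\sigma: Q \to Q' = Q^* \otimes L$ is symmetric. Such maps preserve the
  symplectic form
  \begin{equation*}
    b\big((\alpha_1,q_1),(\alpha_2,q_2)\big) := \alpha_1(q_2) - \alpha_2(q_1),
  \end{equation*}
  so $E$ is symplectic.

  Choose $0 \neq \beta \in \cohom^0(N)$. By (ii), we can choose each
  $c_{i,i+1}$ to have no zero in common with $\beta$. Put $c_{ij} := 0$ for
  $j > i+1$, and $c_{ii} := t\beta$ with $t \in k$. The entries off the diagonal
  do not depend on $t$. So at any point where $\beta \neq 0$, the determinant of
  $c$ is a polynomial of degree $n$ in $t$. For general $t$, the map $c$ is
  thus generically invertible, and invertible at the finitely many zeros of the
  $c_{i,i+1}$. At every other point, deleting the first column and the last row
  of $c$ leaves an invertible triangular matrix. Hence $c$ is cyclic.
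\end{proof}

\section{Normal form and rationality}

The parity of $n$ has played no role so far. It enters through a normal form for
the action of $G$ on $W$, an instance of the slice method of invariant theory.

Write a form $a \in W$ as a block matrix
$\left(\begin{smallmatrix} A & -B^\top\\ B & A' \end{smallmatrix}\right)$. The
entries of $A$, $B$ and $A'$ lie in $\cohom^0(L)$, $\cohom^0(L\xi^{-1})$ and
$\cohom^0(L\xi^{-2})$, respectively. Each of these spaces has dimension $g$.
After choosing bases, $a$ becomes a tuple $(A_i, B_i, A_i')_{1 \leq i \leq g}$
of scalar $n \times n$ matrices, subject only to the condition that the $A_i$
and $A_i'$ are alternating. The element $(u,v,\lambda) \in G$ acts by
\begin{equation*}
  A_i \longmapsto \lambda^{-1} u^\top A_i u, \qquad
  B_i \longmapsto \lambda^{-1} v^\top B_i u, \qquad
  A_i' \longmapsto \lambda^{-1} v^\top A_i' v.
\end{equation*}
Let $e_1, \ldots, e_n$ be the standard basis of $k^n$.

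\begin{lemma} \label{normalform}
  Let $n \geq 3$ be odd. In the affine subspace of $W$ given by
  \begin{equation} \label{slice}
    B_1 = 1, \qquad B_2 e_i = e_{i+1} \ \ (i < n), \qquad A_1 e_1 = 0, \qquad
    e_1^\top A_2 e_2 = 1,
  \end{equation}
  let $\Sigma$ be the open subscheme where $A_1$ has rank $n-1$. Then $\Sigma$
  is not empty, and the action map $\Sigma \times \Gbar \to W$ is an open
  immersion.
\end{lemma}
\begin{proof}
  We have $\Sigma \neq \emptyset$ because $n-1$ is even. Let $w$ be the vector
  whose $i$-th entry is $(-1)^{i-1}$ times the Pfaffian of $A_1$ with its $i$-th
  row and column deleted. Then $A_1 w = 0$. On the open locus where $A_1$ has
  rank $n-1$, the vector $w$ is a basis of $\ker(A_1)$, also after any base
  change. Let $W'$ be the open part of this locus where $B_1$ is invertible and
  where, with $\theta := B_1^{-1} B_2$, the matrix and the scalar
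  \begin{equation*}
    u_0 := (w, \theta w, \ldots, \theta^{n-1} w) \qquad\text{and}\qquad
    \lambda_0 := w^\top A_2 \theta w
  \end{equation*}
  are invertible. It contains $\Sigma$. It is $G$-invariant, since
  $(u,v,\lambda)$ replaces $\theta$ by $u^{-1} \theta u$ and $w$ by a unit
  multiple of $u^{-1} w$.

  Let $a \in W'(T)$ and $(u,v,\lambda) \in G(T)$ for a $k$-scheme $T$. Then
  $a \cdot (u,v,\lambda)$ satisfies \eqref{slice} if and only if
  \begin{equation*}
    v^\top B_1 u = \lambda, \quad \theta u e_i = u e_{i+1} \ \ (i<n), \quad
    A_1 u e_1 = 0, \quad (u e_1)^\top A_2\, u e_2 = \lambda.
  \end{equation*}
  The third equation says that $u e_1 = t w$ for a unit $t$. The other three
  then say
  \begin{equation*}
    u = t u_0, \qquad v^\top = t \lambda_0 (B_1 u_0)^{-1}, \qquad
    \lambda = t^2 \lambda_0.
  \end{equation*}
  So the solutions form exactly one coset of $Z(T)$. This means that
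  $\Sigma \times \Gbar \to W'$ is an isomorphism.
\end{proof}

\begin{thm} \label{main}
  Let $n \geq 1$ be odd, and let $L$ be a line bundle on $C$. Assume that $C$
  carries a line bundle $I$ with $\deg(L) + 2\deg(I) = 2g-1$ and a line bundle
  $\xi \not\cong \OO$ of degree $0$. Then $\Sympl_{2n,L}$ is rational as a
  $\Gm$-stack; it is birational to
  \begin{equation*}
    \BGm \times \Aa^s \qquad\text{with}\qquad s = n(2n+1)(g-1).
  \end{equation*}
  In particular, this holds under the hypothesis \eqref{BHhyp}.
\end{thm}
\begin{proof}
  The last assertion follows by taking $\xi := L I^2 \omega_C^{-1}(-P)$.
  Tensoring with $I$ identifies $\Sympl_{2n,L}$ with $\Sympl_{2n,LI^2}$ and
  respects scalar automorphisms, so we may assume $\deg(L) = 2g-1$.

  By Proposition \ref{nonempty}, the schemes $X^\circ$ and $W^\circ$ are not
  empty. Corollary \ref{fibres}, applied to all of $W$, shows that $X$ is
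  irreducible of dimension $gn(2n-1) + d$. We claim that some invariant open
  subscheme of $X$ is equivariantly isomorphic to $Y \times \Gbar$, where $Y$ is
  a rational variety.

  Suppose first that $n \geq 3$. The invariant open set $W^\circ$ meets the open
  set $\Sigma \times \Gbar$ of Lemma \ref{normalform}, so it meets $\Sigma$.
  Hence $Y := \pi^{-1}(\Sigma)$ is birational to $\Sigma \times \Aa^d$ by
  Corollary \ref{fibres}, and thus rational. Since $\pi$ is equivariant, the
  inverse image of $\Sigma \times \Gbar$ is $Y \times \Gbar$.

  Now let $n = 1$. Then $W = \cohom^0(N)$ and $R = \OO_D \oplus \xi|_D$. The
  spaces $\cohom^0(\xi|_D)$ form a vector bundle $V$ of rank $d$ over
  $\Proj W$. In the notation of Lemma \ref{local}, consider the open subscheme
  of all $(a, \ell) \in X$ for which $\ell$ is spanned by $(1,h)$ with
  $0 \neq h \in \cohom^0(\xi|_D)$. The element $(u,v,\lambda)$ multiplies $a$ by
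  $uv/\lambda$ and $h$ by $u/v$, and these two characters identify $\Gbar$ with
  $\Gm^2$. So our open subscheme is a $\Gm^2$-torsor over the rational variety
  $\Proj V$. It is trivial over a dense open $Y \subseteq \Proj V$. This proves
  the claim.

  As $X$ is irreducible and $X^\circ$ is invariant, we can shrink $Y$ so that
  $Y \times \Gbar \subseteq X^\circ$. By Proposition \ref{quotient},
  \begin{equation*}
    [(Y \times \Gbar)/G] \cong Y \times \mathrm{B}Z \cong Y \times \BGm
  \end{equation*}
  is then an open substack of $\Sympl_{2n,L}$, with $\Gm$ acting by scalars. It
  is dense by Lemma \ref{irreducible}. Finally,
  $\dim Y = gn(2n-1) + n(2g-1) - 2n^2 = s$.
\end{proof}

\begin{cor}
  For $n$ and $L$ as in Theorem \ref{main}, the coarse moduli variety of
  Ramanathan-stable $L$-valued symplectic bundles of rank $2n$, constructed in
  \cite{Ra} and \cite{GLSS}, is rational over $k$.
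\end{cor}
\begin{proof}
  The stable bundles form a non-empty open substack of $\Sympl_{2n,L}$. After
  shrinking $Y$, it contains $Y \times \BGm$. The corresponding open subscheme
  of the coarse moduli variety is $Y$.
\end{proof}

\end{document}
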